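\documentclass[final]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}

\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fk}{{\mathfrak k}}
\newcommand{\fl}{{\mathfrak l}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\ft}{{\mathfrak t}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Coad}{\mathrm{Coad}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Leafwise openness and persistence]{Leafwise openness of momentum maps and a criterion for persistence of extremal relative equilibria}
\author{Claude}
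\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that the momentum map of every proper Hamiltonian action of a connected amenable Lie group is locally open relative to its image, modulo the leaves of the transverse Poisson structure, with the optimal H\"older exponent $1/2$. For an arbitrary connected group the same holds along closed leaves, and for a reductive group the momentum map is $G$-open at every point. None of these results assumes that the momentum value has compact isotropy. We also find the necessary and sufficient condition on a momentum value for all extremal relative equilibria to persist. Two examples show that leaves cannot be replaced by orbits: local $G$-openness fails for general proper actions, and can fail even when the isotropy is compact.
\end{abstract}

\maketitle


\section{Introduction}

A strict local minimum of a function survives a small perturbation of the function. For an extremal relative equilibrium it is the space that is perturbed: as the momentum varies, the reduced space may become empty or develop ends. Montaldi and Tokieda \cite{MT} controlled both effects at momentum values with compact isotropy, using an openness property of the momentum map. In this paper we prove openness theorems that put no condition on the isotropy, and we replace compactness in the persistence theorem by a condition that is necessary as well as sufficient.

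Throughout, a connected Lie group $G$ acts properly on a connected symplectic manifold $M$, with a momentum map $\Phi:M\to\fg^*$. Orbits and isotropy groups in $\fg^*$ refer to the modified coadjoint action (Section~\ref{sec:transversal}). We fix $x\in M$ and put $\mu=\Phi(x)$. We call $\Phi$ \emph{$G$-open near $x$} if $x$ has an invariant open neighbourhood $U_0$ such that $\Phi(U)$ is open in $\Phi(U_0)$ for every invariant open $U\subset U_0$. We call $\Phi$ \emph{$G$-open at $x$} if $U_0$ can be chosen so that $\Phi(U)$ is a neighbourhood of $\mu$ in $\Phi(U_0)$ for every such $U$ that contains $x$.

One would like $\Phi$ always to be $G$-open near $x$, as the abstract of \cite{MT} announces. This is false. In Section~\ref{sec:counter} we construct a momentum map that is not even $G$-open at $x$, and another, with $G_\mu$ compact but disconnected, that is not $G$-open near $x$. The latter contradicts \cite[Theorem~1]{MT} as it is stated. In both examples an orbit passes by $\mu$ several times, and the different passages meet the image differently. The remedy is to tell the passages apart.

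A \emph{transversal} at $\mu$ is a small open ball $S$, centred at $\mu$, in an affine subspace complementary to the orbit $G\cdot\mu$. Its \emph{leaves} are the connected components of its intersections with orbits, and $S/{\sim}$ is the space of leaves. The Marle-Guillemin-Sternberg normal form provides a slice $Z$ through $x$ which $\Phi$ maps into a transversal $S$; we measure distances in $Z$ in the coordinates of the normal form (Section~\ref{sec:reduction}). Recall that $G$ is \emph{amenable} if it is compact modulo its radical. All solvable groups and the Euclidean and Galilei groups are amenable.

\begin{Theorem}\label{thm:open}
Suppose that $G$ is amenable, or that the leaves of $S$ are closed in $S$. Then for every small enough ball $S_0\subset S$ centred at $\mu$ there is an open neighbourhood $Z_0$ of $x$ in $Z$ such that $\Phi$ induces a map $Z_0\to S_0/{\sim}$ which is open relative to its image.

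Moreover, there is a constant $C$ with the following property. If $y\in Z_0$, and the leaf of $S_0$ through $\nu$ meets $\Phi(Z_0)$, then there is $y'\in Z$ such that $\Phi(y')$ lies on the leaf of $S$ through $\nu$ and
$$
|y'-y|\leqslant C\,|\nu-\Phi(y)|^{1/2}.
$$
With no hypothesis on $G$ or $S$, this estimate holds for all those $\nu$ whose leaf is closed in $S$.
\end{Theorem}

The circle acting on $\C$ shows that the exponent is optimal. If $G_\mu$ is compact then the leaves are closed, so Theorem~\ref{thm:open} applies. When the passages cannot interfere, we recover openness in the sense of \cite{MT}.

\begin{Corollary}\label{cor:Gopen}
Under the hypothesis of Theorem~\ref{thm:open}, $\Phi$ is $G$-open near $x$ in each of the following cases.
\begin{enumerate}
\item Every ball $S_0\subset S$ about $\mu$ contains a ball $S_1$ about $\mu$ such that points of $S_1$ on the same orbit lie on the same leaf of $S_0$.
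\item $G_\mu=G$.
\end{enumerate}
\end{Corollary}

This covers every proper Hamiltonian action of $\mathrm{SE}(3)$, a group for which no momentum value has compact isotropy. A different argument treats reductive groups, nilpotent orbits included. It also supplies the form of openness that the persistence theorem of \cite{MT} needs.

\begin{Theorem}\label{thm:point}
If $\fg$ is reductive and $\Phi$ is equivariant for the standard coadjoint action, then $\Phi$ is $G$-open at every point. For any $G$, it is $G$-open at $x$ if $G_\mu$ is compact.
\end{Theorem}

Now let $h$ be an invariant Hamiltonian. A relative equilibrium through $x$ is \emph{minimal} if it gives a strict local minimum of $h$ on $\Phi^{-1}(\mu)/G_\mu$, and \emph{extremal} if it is minimal for $h$ or for $-h$. We say that a minimal relative equilibrium \emph{persists} if $x$ has an invariant open neighbourhood $U_0$ with this property: for every invariant neighbourhood $U$ of $x$ and every $y$ close enough to $x$, the minimum of $h$ on the component of $y$ in $U_0\cap\Phi^{-1}(\Phi(y))$ is attained at a point of $U$. That point is a relative equilibrium with momentum $\Phi(y)$. Maximal relative equilibria are treated through $-h$.

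Call $\mu$ \emph{confined} if the leaf of $S$ through $\nu$ is compact for $\nu$ near $\mu$, and shrinks to $\mu$ as $\nu\to\mu$.

\begin{Theorem}\label{thm:persist}
Fix $G$, a modified coadjoint action, and $\mu\in\fg^*$. Every extremal relative equilibrium with momentum $\mu$ persists, in every proper Hamiltonian system with these data, if and only if $\mu$ is confined.
\end{Theorem}

Values with compact isotropy are confined, and so are the regular values of every group (Lemma~\ref{lemma:confined}). If $\mu$ is confined and $\Phi$ is $G$-open at $x$, we obtain a relative equilibrium near $x$ for every momentum in a neighbourhood of $\mu$ in the local image of $\Phi$. Thus Theorems~\ref{thm:point} and~\ref{thm:persist} contain \cite[Theorem~2]{MT}. If $\mu$ is not confined and the leaves are closed, relative equilibria can disappear altogether (Proposition~\ref{prop:none}).

For compact connected groups, openness and local convexity are due to Sjamaar \cite{Sj}, Karshon and Lerman \cite{KL}, and Knop \cite{Kn}; see also \cite{BOR}. Weinstein \cite{W2} treated semisimple groups on the set where the coadjoint action is proper, and Zung \cite{Zu} treated proper groupoids, noting the role of disconnected isotropy. Our proof of Theorem~\ref{thm:open} combines Knop's theorem with a flow for the norm square of a momentum map, in the manner of Kirwan \cite{Ki,Le}. The new ingredient is a bound on this flow that is uniform over the leaves of a Poisson manifold. The sufficiency in Theorem~\ref{thm:persist} is the confinement argument of \cite{Mo,MT}, and confinement of leaves is close to the Hausdorff condition by which Patrick, Roberts and Wulff \cite{PRW} prove stability. Persistence for noncompact groups under nondegeneracy hypotheses is studied in \cite{Wu,MR}.

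One case is left open: we do not know whether the estimate of Theorem~\ref{thm:open} holds along the non-closed leaves of a non-amenable group.

Sections~\ref{sec:transversal} and~\ref{sec:reduction} turn the problem into one about a compact group acting on a Poisson manifold. Theorems~\ref{thm:open}, \ref{thm:point} and~\ref{thm:persist} are proved in Sections~\ref{sec:open}, \ref{sec:point} and~\ref{sec:persist}. Section~\ref{sec:euclid} applies them to the Euclidean group, and Section~\ref{sec:counter} contains the counter-examples.


\section{Transversals to the modified coadjoint action}\label{sec:transversal}

By \cite{So}, $\Phi$ is equivariant for an affine action $g\cdot\nu=\Coad_g\nu+\theta(g)$, where $\theta$ is a cocycle. The orbits are the symplectic leaves of a Poisson structure on $\fg^*$ for which the linear function $\xi\in\fg$ has Hamiltonian vector field $\nu\mapsto\xi\cdot\nu$. In particular $\pair{\xi\cdot\nu}{\eta}$ is skew in $\xi,\eta$.

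Let $H\subset G_\mu$ be a compact subgroup and $\fg=\fg_\mu\oplus\fq$ an $H$-invariant splitting. Let $S$ be a ball about $\mu$ in $\mu+\fq^\circ$ for an $H$-invariant inner product, so small that the above skew form is nondegenerate on $\fq$ for all $\nu\in S$. For $\xi\in\fg_\mu$ and $\nu\in S$ there is then a unique
\begin{equation}\label{eq:hat}
\hat\xi(\nu)\in\xi+\fq\quad\text{with}\quad \hat\xi(\nu)\cdot\nu\in\fq^\circ .
\end{equation}
The fields $\hat\xi(\nu)\cdot\nu$ are the Hamiltonian vector fields of the linear functions for the \emph{transverse Poisson structure} on $S$ \cite{W1}. Its symplectic leaves are the leaves of $S$. We always give orbits and leaves their manifold topology. For a leaf that is closed in $S$ this is the subspace topology, by the splitting theorem and Baire's theorem.

For $\xi\in\fh$ we have $\hat\xi=\xi$, so $\nu\mapsto(\nu-\mu)|_\fh$ is a momentum map for the action of $H$ on $S$. If $\fq$ is $G_\mu$-invariant, then $\hat\xi=\xi$ for all $\xi\in\fg_\mu$, and $\fg_\nu=(\fg_\mu)_\nu$ for $\nu\in S$.

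Any two transversals are related near $\mu$ by a diffeomorphism of the form $\nu\mapsto\exp(q(\nu))\cdot\nu$, which takes leaves to leaves. Hence confinement does not depend on the transversal.

\begin{Lemma}\label{lemma:confined}
The value $\mu$ is confined if its orbit has maximal dimension. It is also confined if $\fg_\mu$ is the Lie algebra of a compact group and $\dim\fg_\nu\geqslant\operatorname{rank}\fg_\mu$ for all $\nu$ near $\mu$, and in particular if $G_\mu$ is compact.
\end{Lemma}

\begin{proof}
The leaf through $\nu$ has dimension $\dim\fg_\mu-\dim\fg_\nu$. In the first case the leaves are therefore points. In the second, let $H$ be the compact connected group with Lie algebra $[\fg_\mu,\fg_\mu]$. Its orbits in $S$ lie in leaves, and the generic ones have dimension $\dim\fg_\mu-\operatorname{rank}\fg_\mu$, which no leaf exceeds. So the $H$-invariant polynomials have zero Hamiltonian vector field on a dense set, hence on $S$. They separate $H$-orbits, so the leaves are the $H$-orbits. If $G_\mu$ is compact, we can take $\fq$ to be $G_\mu$-invariant, and the inequality follows from $\fg_\nu=(\fg_\mu)_\nu$.
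\end{proof}


\section{Reduction to an action of a compact group}\label{sec:reduction}

Let $H=G_x$, which is compact, and let $K$ be its identity component. Let $N_1$ be the symplectic slice at $x$, with quadratic momentum map $\Phi_H:N_1\to\fh^*$. Take an $H$-invariant transversal $S$ and a small invariant ball $B\subset N_1$, and put
$$
P=S\times B,\qquad J(\nu,v)=(\nu-\mu)|_\fh-\Phi_H(v),\qquad Z=J^{-1}(0).
$$
The normal form theorem \cite{Ma,GS} (see \cite[Chapter~7]{OR} for proper actions with a cocycle) identifies an invariant neighbourhood of $x$ with $G\times_HZ$, in such a way that $x=[e,\mu,0]$ and
\begin{equation}\label{eq:MGS}
\Phi[g,\nu,v]=g\cdot\nu .
\end{equation}
We regard $Z$ as a subset of $M$. Conversely, every compact $H\subset G_\mu$ and every symplectic representation $N_1$ of $H$ give a proper Hamiltonian $G$-manifold of this form.

Give $P$ the product Poisson structure, with the sign on $N_1$ chosen so that $J$ is a momentum map for the diagonal action of $K$. The symplectic leaves of $P$ are the sets $\cL=L\times B$, where $L$ is a leaf of $S$. Moving $\mu$ to the origin, we view $P$ as an open neighbourhood of $0$ in the Euclidean $H$-module $E=\fq^\circ\oplus N_1$.

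The level sets of $\Phi$ can be read off from $P$. Let $Z'\subset Z$ be open and $H$-invariant, let $y\in Z'$, and let $\cL$ be the leaf of $P$ through $y$. Then:
\begin{quote}
$(*)$\quad the component of $y$ in $(G\cdot Z')\cap\Phi^{-1}(\Phi(y))$ and the component of $y$ in $Z'\cap\cL$ have the same image in $M/G$.
\end{quote}
Indeed, both sets are real analytic, so their components are path components. By \eqref{eq:MGS}, a path in the first set is given by a path $(g(t),\nu(t),v(t))$ in $G\times Z'$ with $\nu(t)=g(t)^{-1}\cdot\Phi(y)$, and then $\nu(t)$ stays in one leaf. Conversely, every path in an orbit lifts to $G$.


\section{Openness of momentum maps}\label{sec:open}

In this section we prove Theorem~\ref{thm:open} and Corollary~\ref{cor:Gopen}. Given a point of $P$ where $J$ is small, we must find a zero of $J$ nearby on the same leaf, with bounds independent of the leaf.

Identify $\fk^*$ with $\fk$, and $E^*$ with $E$, by invariant inner products. The Poisson tensor becomes a field $\Pi$ of skew operators. Hamiltonian vector fields are $X_F=\Pi\nabla F$, and $X_{\pair J\xi}(p)=\xi p$ for $\xi\in\fk$. We use the flow $\phi_t$ of
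\begin{equation}\label{eq:flow}
\dot p=\Pi(p)\bigl(J(p)p\bigr).
\end{equation}
It is $K$-equivariant and preserves the leaves. Along it, every function $F$ satisfies
\begin{equation}\label{eq:Fdot}
\dot F=-\pair{X_F(p)}{J(p)p}.
\end{equation}
For $f=\frac12|J|^2$ we have $X_f(p)=J(p)p$. So the critical points of $f$ on a leaf are rest points, and $\dot f=-|J(p)p|^2<0$ elsewhere.

Fix a closed ball $D\subset P$ of radius $r$ about $0$. Let $\ft\subset\fk$ be a Cartan subalgebra, and let $\psi(p)$ be the conjugate of $J(p)$ in a fixed closed Weyl chamber. Decompose $E=E_0\oplus\bigoplus_{\alpha\in\cA}E_\alpha$ orthogonally, where $\cA\subset\ft\setminus\{0\}$ is finite and $\xi\in\ft$ acts on $E_\alpha$ as $i\pair\alpha\xi$. The letter $C$ denotes constants that do not depend on the leaf.

We need four lemmas. The first is a continuous-time relative of the length bounds for products of projections in \cite{GT}. Write $\ell'(\beta;w)=\limsup_{s\downarrow0}(\ell(\beta+sw)-\ell(\beta))/s$.

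\begin{Lemma}\label{lemma:ell}
There is a Lipschitz function $\ell:\ft\to[0,\infty)$ with $\ell(0)=0$ such that, for all $\beta\in\ft$ and all numbers $c_\alpha\geqslant0$,
\begin{equation}\label{eq:ell}
\ell'(\beta;w)\leqslant-\sum_{\alpha\in\cA}c_\alpha|\pair\alpha\beta|,
\qquad\text{where}\quad w=-\sum_{\alpha\in\cA}c_\alpha\pair\alpha\beta\,\alpha .
\end{equation}
\end{Lemma}

\begin{proof}
Consider the finitely many subspaces $V$ spanned by subsets of $\cA$, and let $\beta_V$ be the orthogonal projection of $\beta$ to $V$. By induction on $\dim V$ we construct a Lipschitz function $\ell_V$ of $\beta_V$, with $|\beta_V|\leqslant\ell_V(\beta)\leqslant C|\beta_V|$, which satisfies \eqref{eq:ell} whenever $c_\alpha=0$ for all $\alpha\notin V$. The largest $V$ then gives $\ell$.

Put $\ell_0=0$. If $\dim V=n\geqslant1$, define for $\beta\in V$
$$
\ell_V(\beta)=A|\beta|+\min_{W\subsetneq V}\bigl(\ell_W(\beta)-\delta^{\,n-\dim W}|\beta|\bigr),
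$$
with $\delta\in(0,1)$ small and then $A\geqslant2$ large. Only \eqref{eq:ell} needs proof, and we may assume $\beta\ne0$. Let $W$ attain the minimum, and let $k=\dim W$. Comparison with the zero subspace gives
$$
|\beta_W|\leqslant\ell_W(\beta)\leqslant\delta^{n-k}|\beta|.
$$

Call $\alpha\in\cA\cap V$ \emph{small} if $|\pair\alpha\beta|\leqslant\delta^n|\beta|$. We claim that $W$ contains every small $\alpha$. If not, $W'=W+\R\alpha$ satisfies $|\beta_{W'}|\leqslant C\delta^{n-k}|\beta|$. For $\delta$ small enough this forces $W'\ne V$, and
$$
\ell_{W'}(\beta)-\delta^{n-k-1}|\beta|\leqslant(C-\delta^{-1})\,\delta^{n-k}|\beta|<-\delta^{n-k}|\beta|,
$$
which contradicts the choice of $W$.

Split $\sum c_\alpha|\pair\alpha\beta|=a+b$, where $a$ collects the small $\alpha$. The derivative of $|\beta|$ in the direction $w$ is $-\sum c_\alpha\pair\alpha\beta^2/|\beta|\leqslant-\delta^nb$. By the claim, the induction hypothesis and the Lipschitz bound, $\ell_W'(\beta;w)\leqslant-a+Cb$. Hence $\ell_V'(\beta;w)\leqslant-(A-1)\delta^nb-a+Cb$, which is at most $-(a+b)$ for large $A$.
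\end{proof}

\begin{Lemma}\label{lemma:sigma}
There is a $K$-invariant Lipschitz function $\sigma$ on $D$, with $0\leqslant\sigma\leqslant C|J|$, that has the following property. If $Y$ is a $K$-equivariant $C^1$ vector field on $D$ whose derivative has norm at most $\Lambda$, then at almost all times along each trajectory in $D$,
$$
|\pair{Y(p)}{J(p)p}|\leqslant-\Lambda\dot\sigma .
$$
In particular, if $F$ is invariant and $\|dX_F\|\leqslant\Lambda$, then $F+\Lambda\sigma$ is non-increasing.
\end{Lemma}

\begin{proof}
We first show that, for $\beta\in\ft$ and $p\in D$,
\begin{equation}\label{eq:Y}
|\pair{Y(p)}{\beta p}|\leqslant C_0\Lambda\sum_{\gamma\in\cA}|p_\gamma|^2|\pair\gamma\beta|,
\end{equation}
where $C_0$ depends only on $\cA$. The left side is at most $\sum_\alpha|\pair\alpha\beta|\,|p_\alpha|\,|Y_\alpha(p)|$. Fix $\alpha$, and let $\rho$ be the largest number such that $\alpha$ lies in the span of the weights $\gamma$ with $|p_\gamma|\geqslant\rho$. Then $|p_\alpha|\leqslant\rho$, and expanding $\alpha$ in those weights gives
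$$
\rho^2|\pair\alpha\beta|\leqslant C\sum_\gamma|p_\gamma|^2|\pair\gamma\beta| .
$$
By maximality of $\rho$ there is $\eta\in\ft$, which we can take from a finite list, with $\pair\alpha\eta=1$ and $\pair\gamma\eta=0$ whenever $|p_\gamma|>\rho$. Equivariance gives $\eta Y(p)=dY(p)(\eta p)$. So $|Y_\alpha(p)|\leqslant\Lambda|\eta p|\leqslant C\Lambda\rho$, and \eqref{eq:Y} follows.

Put $\sigma=C_0\,\ell\circ\psi$. Along a trajectory, $\beta(t)=\psi(p(t))$ is Lipschitz. Let $t$ be a time at which $\beta$ and $\sigma$ are differentiable. Choose $t_m\to t$ and $k_m\to k$ in $K$ with $J(p(t_m))=k_m\beta(t_m)$. Then $J(p(t))=k\beta(t)$, and
$$
k_m^{-1}\bigl(J(p(t_m))-J(p(t))\bigr)=\beta(t_m)-k_m^{-1}k\,\beta(t).
$$
Thus the point $k_m^{-1}k\beta(t)$ is within $O(|t_m-t|)$ of $\beta(t)$. It lies on the adjoint orbit of $\beta(t)$, which is orthogonal to $\ft$ at $\beta(t)$, so its projection to $\ft$ is $\beta(t)+O(|t_m-t|^2)$. Hence $\dot\beta$ is the projection of $k^{-1}\dot J$ to $\ft$. With $p'=k^{-1}p(t)$, equation \eqref{eq:Fdot} now gives $\pair{\dot\beta}{\xi}=-\pair{\xi p'}{\beta p'}$ for $\xi\in\ft$. That is,
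$$
\dot\beta=-\sum_\alpha|p'_\alpha|^2\pair\alpha\beta\,\alpha .
$$
By Lemma~\ref{lemma:ell}, $\dot\sigma\leqslant-C_0\sum|p'_\alpha|^2|\pair\alpha\beta|$. Since $\pair{Y(p)}{J(p)p}=\pair{Y(p')}{\beta p'}$, the lemma follows from \eqref{eq:Y} and \eqref{eq:Fdot}.
\end{proof}

The next lemma keeps trajectories from escaping to infinity within a leaf. It is the only place where the hypothesis of Theorem~\ref{thm:open} is used.

\begin{Lemma}\label{lemma:tau}
Let $\cL=L\times B$, and suppose that $L$ is closed in $S$ or that $G$ is amenable. Then there is a continuous $K$-invariant function $\tau:\cL\cap D\to[0,\infty)$ which is non-increasing along trajectories and whose sublevel sets are compact in $\cL$.
\end{Lemma}

\begin{proof}
If $L$ is closed, take $\tau=0$. Suppose that $G$ is amenable. Let $N$ be its nilradical and $G_c$ a Levi subgroup, which is compact. Then $G_cN$ contains the commutator subgroup of $G$, so $A=KG_cN$ is a closed normal subgroup with abelian quotient. The group $N$ acts on $\fg^*$ by unipotent affine maps, and orbits of connected unipotent groups are closed \cite[Theorem~3.1.4]{CG}. Hence the $A$-orbits are closed.

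Fix $\nu_0\in L$. The subgroup $AG_{\nu_0}$ is the preimage of $A\cdot\nu_0$ under the orbit map, so it is closed, and $G/AG_{\nu_0}$ is a connected abelian Lie group. Give it an invariant Riemannian metric, and let $\tau_0(g\cdot\nu_0)$ be the distance from the identity to the class of $g$. This function is $K$-invariant. Each of its sublevel sets has the form $Q\cdot A\cdot\nu_0$ with $Q\subset G$ compact. A compact set $D'\subset\fg^*$ meets it in a subset of $Q\cdot(A\cdot\nu_0\cap Q^{-1}D')$, and this is compact in the topology of the orbit because $A\cdot\nu_0$ is closed. So $\tau_0$ has compact sublevel sets on $\cL\cap D$.

Along a trajectory $\dot\nu=\hat\xi(\nu)\cdot\nu$, with $\hat\xi$ as in \eqref{eq:hat}, where $\xi\in\fg_\mu=(\fq^\circ)^*$ is the first component of the covector $J(p)p$. Let $\varphi_1,\dots,\varphi_m$ be a basis of the annihilator of $\fa$. Then $|\dot\tau_0|\leqslant c\sum_j|\varphi_j(\hat\xi)|$ for some constant $c$. The $\varphi_j$ are $K$-invariant and \eqref{eq:hat} is equivariant, so $\varphi_j(\hat\xi)=\pair{Y_j(p)}{J(p)p}$ for smooth equivariant vector fields $Y_j$ on $P$. By Lemma~\ref{lemma:sigma}, $\tau=\tau_0+c'\sigma$ is non-increasing when $c'$ is large.
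\end{proof}

A \emph{trap} in a leaf $\cL$ is a connected, $K$-invariant, relatively compact open set $R\subset\cL$ such that the forward orbit of each compact subset of $R$ has compact closure in $R$.

\begin{Lemma}\label{lemma:trap}
On a trap $R$, the function $f$ attains its infimum, and every local minimum is a global minimum.
\end{Lemma}

\begin{proof}
As in \cite{Ki}, $f|_\cL$ has finitely many critical values on $\overline R$. Indeed, we can move a critical point $p$ so that $J(p)\in\ft$, and then $J(p)$ lies in the isotropy algebra $\ft_p$. Only finitely many subalgebras $\ft_p$ occur, and the projection of $J$ to $\ft_p$ is locally constant on the closed submanifold of $\cL$ fixed by $\ft_p$. Every trajectory in $R$ accumulates at a critical point in $R$. So the least critical value in $R$ is the minimum of $f$, attained at some point $z$.

We use Knop's local convexity theorem \cite[Theorems~2.2 and~5.1]{Kn}: every point of a Hamiltonian $K$-manifold has arbitrarily small invariant open neighbourhoods $W$ such that $\psi(W)$ is convex, $\psi:W\to\psi(W)$ is open, and the preimage in $W$ of every convex set is connected. Call such a $W$ convex. Since $f=\frac12|\psi|^2$, each set $W\cap\{f<c\}$ is connected, and a local minimum of $f$ in $W$ is a minimum on $W$.

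Suppose that $q\in R$ is a local minimum with $f(q)>f(z)$. Let $c\geqslant f(q)$ be the infimum of the numbers $c'$ such that $q$ and $z$ are joined by a path in $R\cap\{f<c'\}$. Take such a path $\gamma$, for some $c'>c$ with no critical value in $(c,c']$, and put
$$
\Gamma=\bigcap_{t\geqslant0}\overline{\bigcup_{s\geqslant t}\phi_s(\gamma)} .
$$
This is a compact connected subset of $R$ that contains the rest points $q$ and $z$. For each $\eps>0$, the speed $-\dot f$ is bounded away from $0$ on the part of the forward orbit of $\gamma$ where $f\geqslant c+\eps$. Hence $f\leqslant c$ on $\Gamma$.

Consider the points of $\Gamma$ that are local minima of $f|_\cL$ with value $c$. They form an open subset of $\Gamma$. They also form a closed subset, because $f\geqslant c$ on any convex neighbourhood that contains one of them. This subset omits $z$, so it is empty. Therefore $f(q)<c$, and every point of $\Gamma$ is a limit of points where $f<c$.

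Choose convex sets $W_1,\dots,W_m\subset R$ with $q\in W_1$, $z\in W_m$ and $W_j\cap W_{j+1}\cap\Gamma\ne\emptyset$. Consecutive sets $W_j\cap\{f<c\}$ then overlap, so their union is connected. It contains a path from $q$ to $z$, on which $\max f<c$. This contradicts the definition of $c$.
\end{proof}

These lemmas combine as follows.

\begin{Proposition}\label{prop:main}
There are an $H$-invariant open neighbourhood $P_0$ of $0$ in $P$ and a constant $C$ such that, for every leaf $\cL$ as in Lemma~\ref{lemma:tau}:
\begin{enumerate}
\item each $p\in\cL\cap P_0$ is joined in $\cL$ to a local minimum $q$ of $f|_\cL$ with $|q-p|\leqslant C|J(p)|^{1/2}$, by a path that stays within $C|J(p)|^{1/2}$ of $K\cdot p$;
\item if moreover $p$ is joined in $\cL\cap P_0$ to a zero of $J$, then $J(q)=0$;
\item more generally, every local minimum of $f|_\cL$ that is joined in $\cL\cap P_0$ to a zero of $J$ is itself a zero.
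\end{enumerate}
\end{Proposition}

\begin{proof}
By Lemma~\ref{lemma:sigma}, $\Psi_0=|p|^2+\Lambda_0\sigma$ is non-increasing in $D$ for some constant $\Lambda_0$. Let $P_0$ be an open ball about $0$ on which $\Psi_0<r^2$. For every $T$, the components of
$$
R_T=\{p\in\cL\cap D: \Psi_0(p)<r^2,\ \tau(p)<T\}
$$
are traps. Any path in $\cL\cap P_0$ lies in one of them, so (3) follows from Lemma~\ref{lemma:trap}.

In (1) we may assume that $\rho=|J(p)|^{1/2}>0$. Let $F$ be the convolution of the distance to $K\cdot p$ with a radial mollifier supported in the ball of radius $\rho$. Then $F$ is invariant and differs from that distance by at most $\rho$. It satisfies $|\nabla F|\leqslant1$ and $\|d^2F\|\leqslant C/\rho$, so that $\|dX_F\|\leqslant C/\rho$ on $D$. By Lemma~\ref{lemma:sigma}, $\Psi=F+C\sigma/\rho$ is non-increasing, and $\Psi(p)<C_1\rho$ because $\sigma(p)\leqslant C\rho^2$.

Take $T>\tau(p)$. The component $R$ of $p$ in $R_T\cap\{\Psi<C_1\rho\}$ is a trap, and it lies within $(C_1+1)\rho$ of $K\cdot p$. By Lemma~\ref{lemma:trap}, $f$ attains its infimum on $R$ at some point $q$. As $R$ is invariant, we can arrange that $|q-p|\leqslant(C_1+1)\rho$. This proves (1).

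In the situation of (2), take $T$ so large that $R_T$ contains the given path. Then $q$ and the zero of $J$ lie in one component of $R_T$, and Lemma~\ref{lemma:trap} gives $J(q)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:open}]
Choose balls with $S_0\times B_0\subset P_0$, and put $Z_0=Z\cap(S_0\times B_0)$. Let $y=(\Phi(y),v)\in Z_0$, and suppose that the leaf $L_0$ of $S_0$ through $\nu$ meets $\Phi(Z_0)$. The point $p=(\nu,v)$ has $|J(p)|\leqslant C|\nu-\Phi(y)|$, and it is joined to a zero of $J$ within $L_0\times B_0$. Proposition~\ref{prop:main} gives a point $y'=q\in Z$ with the required estimate.

If $\nu$ is close enough to $\Phi(y)$, the path from $p$ to $y'$ stays in the invariant open set $S_0\times B_0$. Then $y'\in Z_0$ and $\Phi(y')\in L_0$. So for any open $O\subset Z_0$ containing $y$, every leaf of $S_0$ that meets $\Phi(Z_0)$ and passes close enough to $\Phi(y)$ meets $\Phi(O)$. The projection $S_0\to S_0/{\sim}$ is open, and the theorem follows.
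\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Gopen}]
In case (1) put $Z_1=Z_0\cap\Phi^{-1}(S_1)$, and in case (2) put $Z_1=Z_0$. Let $U_0=G\cdot Z_1$. Suppose that $y\in Z_1$ and that $\mu_n\in\Phi(U_0)$ converge to $\Phi(y)$. It suffices to find $y_n\to y$ in $Z$ with $\Phi(y_n)\in G\cdot\mu_n$. By transversality, $G\cdot\mu_n$ contains points $\nu_n\in S$ that converge to $\Phi(y)$.

In case (1), the leaf of $S_0$ through $\nu_n$ meets $\Phi(Z_0)$ for large $n$, and Theorem~\ref{thm:open} applies.

In case (2), write $y=(\Phi(y),v)$ and apply Proposition~\ref{prop:main}(1) to $(\nu_n,v)$. This gives local minima $y_n\to y$ of $f$ on $(G\cdot\nu_n)\times N_1$, and each is joined in that manifold to a zero of $J$. As $\mu$ is fixed by $G$, the dilations $(\mu+\lambda,v)\mapsto(\mu+t^2\lambda,tv)$ permute such manifolds and multiply $J$ by $t^2$. For small $t$ they carry the joining path into $P_0$. Hence $J(y_n)=0$ by Proposition~\ref{prop:main}(3).
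\end{proof}


\section{Openness at a point}\label{sec:point}

We now prove Theorem~\ref{thm:point}. Let $\Sigma$ be the set of limits in $S$ of sequences $\nu_n'\in S\cap G\cdot\mu_n$ with $\mu_n\to\mu$, and put $\rho(p)=|p|^2$ on $P$.

\begin{Lemma}\label{lemma:push}
Suppose that at every $z\in Z\setminus\{x\}$ with $\Phi(z)\in\Sigma$ there is a vector $u$, tangent to the leaf of $P$, with $dJ(u)=0$ and $d\rho(u)\ne0$. Then $\Phi$ is $G$-open at $x$.
\end{Lemma}

\begin{proof}
Let $U_0=G\cdot(Z\cap\{\rho<r^2\})$. If the lemma fails, there are $\mu_n\to\mu$ in $\Phi(U_0)$ for which the numbers
$$
m_n=\inf\{\rho(z):z\in Z,\ \Phi(z)\in G\cdot\mu_n\}<r^2
$$
converge to some $m>0$. Choose $z_n\in Z\cap D$ with $\Phi(z_n)\in G\cdot\mu_n$ and $\rho(z_n)\to m$. We may assume that $z_n\to z$, and then $\rho(z)=m$ and $\Phi(z)\in\Sigma$.

The vector $X_\rho(z)$ is not of the form $\xi z$ with $\xi\in\fk$, for then $d\rho$ and $d\pair J\xi$ would agree on $u$. It is fixed by $K_z$, so by the slice theorem there is a $K$-invariant function $F$ with $dF(X_\rho(z))\ne0$. The flow of $X_F$ preserves $J$ and the leaves, and a short time of it, in one direction or the other, takes $z$ to a point where $\rho<m$. Applying the same map to $z_n$ gives $\lim m_n<m$, a contradiction.
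\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:point}]
\emph{Reductive case.} We use a Slodowy slice and its contracting vector field \cite{Sl}. Identify $\fg^*$ with $\fg$ by an invariant form. Let $\mu=s+e$ be the Jordan decomposition, with the central component included in $s$, and let $\fl=\fg_s$. The group $H$ fixes $s$ and $e$. The neutral elements of the $\mathfrak{sl}_2$-triples in $\fl$ through $e$ form an affine space, and each determines its triple \cite[Chapter~3]{CM}. So the compact group $H$ fixes such a triple $(e,a,e')$; if $e=0$, take $a=e'=0$.

The centraliser $\fl_{e'}$ is an $H$-invariant complement to $[\fg,\mu]$, and we take it as $\fq^\circ$. It is the sum of eigenspaces on which $\operatorname{ad}a=-k$, with $k\geqslant0$, and we choose the inner product to make them orthogonal. At $z=(\mu+\sum\lambda_k,v)\in Z$ put
$$
u=\Bigl(\sum(k+2)\lambda_k,\;v\Bigr).
$$
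Then $d\rho(u)>0$ unless $z=x$. Since $\fh$ commutes with $a$, it is annihilated by $\lambda_k$ for $k>0$. Hence $dJ(u)=2J(z)=0$.

Write $\Phi(z)=s+w$, where $w=e+\sum\lambda_k\in\fl$, and suppose that $\Phi(z)\in\Sigma$. Then all invariant polynomials take the same values at $s+w$ and at $s$. In $\fl_\C$, the semisimple part of $w$ is conjugate to an element $w'$ of a fixed Cartan subalgebra, and $w'$ is small when $S$ is small. But $s+w'$ lies in the finite Weyl group orbit of $s$, so $w'=0$. Thus $w$ is nilpotent, and $w\in[\fl,w]$ by the Jacobson-Morozov theorem. The first component of $u$ is $2w-[a,w]\in[\fl,s+w]$, so $u$ is tangent to the leaf, and Lemma~\ref{lemma:push} applies.

\emph{Compact isotropy.} Take $S$ to be $G_\mu$-invariant. It suffices to show that $\Sigma=\{\mu\}$ when $S$ is small, for then $u=(0,v)$ serves in Lemma~\ref{lemma:push}.

Let $\T$ be a maximal torus of $G_\mu$, with Lie algebra $\ft_\mu$. Its normaliser $N_G(\T)$ has finitely many components. To see this, let $K_1\supset\T$ be a maximal compact subgroup of $G$. The action of $K_1$ on $G/K_1$ is equivalent to a linear one \cite[Chapter~XV]{Ho}, so the fixed set of $\T$ is connected. The orbits of $N_G(\T)^0$ in that set are open, so there is only one, and $N_G(\T)=N_G(\T)^0N_{K_1}(\T)$.

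The normaliser acts affinely on $\ft_\mu^*$, compatibly with restriction from $\fg^*$. Its identity component centralises $\T$. It also fixes $\mu|_{\ft_\mu}$, because $\pair{\xi\cdot\mu}{\eta}=-\pair{\eta\cdot\mu}{\xi}=0$ for $\eta\in\ft_\mu$. So the normaliser acts on $\ft_\mu^*$ through a finite group.

Now let $\nu_n\to\mu$ and $\nu'_n\to\nu'$ in $S$, with $\nu_n'\in G\cdot\nu_n$. Moving these points by $G_\mu$ and passing to a subsequence, we may assume that $\T$ fixes them all. Since $\fg_\nu=(\fg_\mu)_\nu$ on $S$, the torus $\T$ is maximal in the identity components of their isotropy groups, which are compact. So $\nu_n'\in N_G(\T)\cdot\nu_n$. In the limit, $\nu'|_{\ft_\mu}$ lies in the finite orbit of $\mu|_{\ft_\mu}$, and equals $\mu|_{\ft_\mu}$ if $S$ is small. A $\T$-fixed element of $\fg_\mu^*$ is determined by its restriction to $\ft_\mu$, so $\nu'=\mu$.
\end{proof}


\section{Persistence of extremal relative equilibria}\label{sec:persist}

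We first recall why a local minimum $y$ of $h$ on a level set of $\Phi$ is a relative equilibrium. The flow of any $G$-invariant function $F$ preserves the level set, so $dF(X_h(y))=0$. As $X_h(y)$ is fixed by $G_y$, the slice theorem shows that it is tangent to $G\cdot y$.

\begin{proof}[Proof of Theorem~\ref{thm:persist}]
\emph{Sufficiency.} Let $\mu$ be confined, and let $x$ lie on a minimal relative equilibrium. Choose $\eps>0$, smaller than the radius of $B$, such that $h(\mu,v)>h(x)$ whenever $(\mu,v)\in Z$ and $0<|v|\leqslant\eps$. Put $Z'=Z\cap\{|v|<\eps\}$ and $U_0=G\cdot Z'$. By equivariance it is enough to consider $y\in Z'$. For $y$ near $x$ the leaf $L$ through $\Phi(y)$ is compact, and hence so is
$$
Q_y=\{(\nu,v)\in Z:\nu\in L,\ |v|\leqslant\eps,\ h(\nu,v)\leqslant h(y)\}.
$$
As $y\to x$, the leaf $L$ shrinks to $\mu$. Any limit point of the sets $Q_y$ is therefore a point $(\mu,v)\in Z$ with $|v|\leqslant\eps$ and $h\leqslant h(x)$, and so is $x$. Thus $Q_y\subset U\cap Z'$ for $y$ close enough to $x$. The component of $y$ in $Z'\cap(L\times B)$ then meets $Q_y$ in a nonempty compact set, on which $h$ attains its minimum over the component. We conclude by $(*)$.

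\emph{Necessity.} Take the model $M=G\times S$, in which $H$ and $N_1$ are trivial, and $x=(e,\mu)$. The reduced space at $\mu$ is discrete, so $x$ is a minimal relative equilibrium for every $h\in C^\infty(S)$. Invariant neighbourhoods of $x$ have the form $G\times S'$. By $(*)$, the components of the level sets of $\Phi$ in $G\times S'$ project to the components of the sets $L\cap S'$.

Persistence for $h(\nu)=-|\nu-\mu|^2$ says that the component of $L\cap S'$ through $\nu$ shrinks to $\mu$ as $\nu\to\mu$. For $\nu$ near $\mu$ this component is then open and closed in $L$, so it is all of $L$. Hence the leaves shrink to $\mu$.

If $\mu$ is nevertheless not confined, there are non-closed leaves $L_n$ that shrink to $\mu$. None has $\mu$ in its closure, since such a leaf would lie in every ball about $\mu$. So we may assume that their closures are disjoint. Choose $q_n\in\overline{L_n}\setminus L_n$ and a smooth function $h\geqslant0$ with zero set $\{\mu,q_1,q_2,\dots\}$. Every neighbourhood $S'$ of $\mu$ contains almost all the $L_n$, and $h$ attains no minimum on any of them. So $x$ does not persist.
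\end{proof}

With closed leaves, the failure is more drastic. The following extends the point vortex example of \cite[Section~7]{MT} to every unconfined value of this kind.

\begin{Proposition}\label{prop:none}
Suppose that the leaves of $S$ are closed and that $\mu$ is not confined. After shrinking $S$, there are an invariant Hamiltonian on $G\times S$ and points $y_n\to x=(e,\mu)$ such that the component of $y_n$ in its level set of $\Phi$ contains no relative equilibrium.
\end{Proposition}

\begin{proof}
The leaves do not shrink to $\mu$, since small closed leaves are compact. After shrinking $S$ we therefore have noncompact closed leaves $L_n$ containing points $\nu_n\to\mu$. Passing to a subsequence, we may assume that they are distinct and converge, in the sense of Kuratowski, to a closed set $\Sigma'\ni\mu$. This set is a union of leaves, because Hamiltonian flows preserve each $L_n$.

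We claim that infinitely many $L_n$ are disjoint from $\Sigma'$. Otherwise almost all lie in $\Sigma'$. An open set that meets $\Sigma'$ meets almost all $L_n$, so the leaves through it then fill a dense open subset of $\Sigma'$. By Baire's theorem some leaf is dense in $\Sigma'$. Leaves are closed, so $\Sigma'$ is the single leaf $\{\mu\}$, which is absurd.

Keep only the $L_n$ disjoint from $\Sigma'$. They form a locally finite family in $S\setminus\Sigma'$, so they have disjoint open neighbourhoods $O_n$. A connected noncompact manifold carries a function without critical points \cite{Hi}. Extend such a function from $L_n$ to a smooth function $h_n$ on $S$ that vanishes outside $O_n$. If $\eps_n>0$ decrease fast enough, $h=\sum\eps_nh_n$ is smooth, and it has no critical point on any $L_n$. The relative equilibria in $G\times S$ lie over the critical points of $h$ on the leaves, so we can take $y_n=(e,\nu_n)$.
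\end{proof}


\section{An example: the Euclidean group}\label{sec:euclid}

The group $\mathrm{SE}(3)$ is the symmetry group of a body moving through an ideal fluid. It is amenable, and its cocycles can be removed by a shift of the momentum map. Write elements of $\fg^*$ as pairs $(j,p)$ of angular and linear momenta. The orbits are the sets $\{|p|=b,\ j\cdot p=c\}$ with $b>0$, and the sets $\{p=0,\ |j|=c\}$. Every isotropy group contains a line of translations, so the theorems of \cite{MT} never apply.

\begin{Corollary}
The momentum map of a proper Hamiltonian action of $\mathrm{SE}(3)$ is $G$-open near every point. An extremal relative equilibrium with nonzero linear momentum persists to all nearby values in the local image of $\Phi$. At every value with zero linear momentum, persistence fails in some system.
\end{Corollary}

\begin{proof}
Let $\mu=(j_0,p_0)$. If $p_0\ne0$, then $|p|^2$ and $j\cdot p$ are coordinates on $S$. Each orbit meets $S$ at most once, so Corollary~\ref{cor:Gopen}(1) applies and $\mu$ is confined. If $\mu=0$, Corollary~\ref{cor:Gopen}(2) applies.

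In the remaining case we may move $x$ so that $\mu=(t_0e_3,0)$ with $t_0>0$, and so that $H$ consists of rotations about $e_3$. Take $S\subset\{(te_3,p)\}$. An orbit with $b>0$ meets the box $\{|t-t_0|<\eps,\ |p|<\eps\}$ in the set $\{|p|=b,\ tp_3=c\}$. This set is empty, a cylinder or a zone of a sphere, so it is connected. The other orbits meet the box at most once. Hence Corollary~\ref{cor:Gopen}(1) applies again.

When $p_0=0$, the orbits $\{|p|=b,\ j\cdot p=0\}$ with $b\to0$ contain segments of fixed length in $S$ that approach $\mu$. So $\mu$ is not confined. The statements on persistence follow from Theorem~\ref{thm:persist}.
\end{proof}


\section{Two counter-examples: semidirect products}\label{sec:counter}

Let $G=G_1\ltimes W$ with $W$ a vector space, so that $\fg^*=\fg_1^*\times W^*$. The group $G_1$ acts diagonally. The translations fix $p$ and move $(\lambda,p)$ through the annihilator of the isotropy algebra $(\fg_1)_p$. Thus $(\lambda,p)$ and $(\lambda',p')$ are conjugate exactly when some $g\in G_1$ satisfies $gp=p'$ and $g\lambda=\lambda'$ on $(\fg_1)_{p'}$. The isotropy group of $(0,p)$ is $(G_1)_p\ltimes(\fg_1\cdot p)^\circ$. Both examples below are models \eqref{eq:MGS} for such groups, with the standard coadjoint action.

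\begin{Proposition}\label{prop:counter1}
There is a proper Hamiltonian action of a connected amenable group, with $G_\mu$ connected, whose momentum map is not $G$-open at $x$.
\end{Proposition}

\begin{proof}
Let $W^*$ be the space of $\R^3$-valued polynomials $p(t)$ of degree at most~$2$. Let $G_1=\mathrm{SO}(3)\times\R$ act by rotating the values and translating $t$. Write elements of $\fg^*$ as $(j,\kappa,p)$, with $j\in\R^3$ and $\kappa\in\R$. Take $\mu=(0,0,e_3)$, where $e_3$ is a constant polynomial. Its isotropy group is connected, and we can take
$$
S\subset\{(j_3e_3,\kappa,p):p(0)\in\R e_3\}.
$$
Let $H=\mathrm{SO}(2)$ and $N_1=\C$, with $\Phi_H(v)=|v|^2$. Then $\Phi$ maps small neighbourhoods of $x$ in $Z$ onto neighbourhoods of $\mu$ in $S\cap\{j_3\geqslant0\}$.

Given an invariant neighbourhood $U_0$ of $x$, fix a small $a>0$ and put
$$
\varphi_n(t)=\bigl(t/n+\sqrt{2-a}\bigr)^2-1+a,\qquad \nu_n=(-e_3/n,\,0,\,\varphi_ne_3).
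$$
Then $\nu_n\to\mu$. A half-turn about $e_1$ and a translation of $t$ take $\nu_n$ to
$$
\bigl(e_3/n,\ 0,\ (1-a-t^2/n^2)\,e_3\bigr).
$$
So $\nu_n\in\Phi(U_0)$ for large $n$, provided $a$ was chosen small enough.

On the other hand, let $(j_3e_3,\kappa,p)\in\Phi(Z)$ be conjugate to $\nu_n$. Since $p(0)$ is a nonzero multiple of $e_3$, we have $p(t)=\pm\varphi_n(t+s)e_3$ for some $s$. Rotations about $e_3$ fix $p$, so $j_3=\mp1/n$. As $j_3\geqslant0$, the lower signs hold. Now $\varphi_n\geqslant a-1$ gives $|p(0)-e_3|\geqslant a$. Therefore no $\nu_n$ lies in the image of the invariant neighbourhood $G\cdot\{z\in Z:|p(0)-e_3|<a\}$ of $x$.
\end{proof}

\begin{Proposition}\label{prop:counter2}
There is a proper Hamiltonian action of a connected group, with $G_\mu$ compact, whose momentum map is not $G$-open near $x$.
\end{Proposition}

\begin{proof}
Let $W^*=\mathrm{Herm}_3\otimes\R^2$, where $\mathrm{Herm}_3$ is the space of Hermitian $3\times3$ matrices. Let $G_1=\mathrm{GL}(3,\C)\times\mathrm{SL}(2,\R)$ act by $(a,b)(X\otimes u)=aXa^*\otimes bu$. Take unit vectors $u_1,u_2,u_3\in\R^2$ with sum zero, and put $p=\sum E_{jj}\otimes u_j$.

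Suppose that $(a,b)$ fixes $p$. The singular members of the pencil $\operatorname{diag}(\pair{u_j}{\xi})$, $\xi\ne0$, have the coordinate axes as their kernels. So $a$ is a monomial matrix, say with permutation $\pi$ and nonzero entries $a_j$, and $|a_j|^2bu_j=u_{\pi(j)}$. The only linear relation among the $u_j$ is $\sum u_j=0$, so the $|a_j|$ are equal. Then $\det b=1$ forces $|a_j|=1$ and $\pi$ cyclic, and $b$ is the corresponding rotation. Conversely, all such pairs fix $p$. Hence $(G_1)_p=\mathrm U(1)^3\rtimes\mathbb Z_3$.

The orbit of $p$ has dimension $21-3=\dim W^*$, so it is open. Thus $\mu=(0,p)$ has the compact isotropy group $\mathrm U(1)^3\rtimes\mathbb Z_3$. The transversal is a ball in $\mu+(\fg_1)_p^*=\mu+\R^3$, and two of its points are conjugate exactly when they differ by a cyclic permutation of the coordinates.

Take $H=\mathrm U(1)^3$ and $N_1=\C^2$, with $\Phi_H(v)=(|v_1|^2,|v_2|^2,0)$. Let $U_0$ be any invariant open neighbourhood of $x$ in the model, and let $U$ be its invariant open subset $\{|v_2|<|v_1|\}$. For small $c>0$, the point $\mu+(c,0,0)$ lies in $\Phi(U)$. As $\eps\downarrow0$ it is the limit of the points $\mu+(c,0,\eps)$. These lie in $\Phi(U_0)$, being conjugate to $\mu+(\eps,c,0)$. But $(\eps,c,0)$ is the only cyclic permutation of $(c,0,\eps)$ with last entry zero, so they do not lie in $\Phi(U)$ when $\eps<c$. Hence $\Phi(U)$ is not open in $\Phi(U_0)$.
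\end{proof}

The proof of \cite[Theorem~1]{MT} passes from $G$ to $G_\mu$, and this example shows that the possible disconnectedness of $G_\mu$ matters there. The persistence theorem of that paper is unaffected, by Theorems~\ref{thm:point} and~\ref{thm:persist}. Both examples satisfy the hypothesis of Theorem~\ref{thm:open}, so leaves cannot be replaced by orbits in that theorem.


\end{document}
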